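\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\spinc}{\mathrm{Spin}^c}
\newcommand{\relspin}{\underline{\mathrm{Spin}}^c}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\bal}{\boldsymbol{\alpha}}
\newcommand{\bbe}{\boldsymbol{\beta}}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bp}{\mathbf p}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fr}{\mathfrak r}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Isolated generators detect the Thurston norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ni's theorem that the Thurston norm of a link
exterior in a rational homology 3--sphere is determined by link Floer
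homology. From a sutured hierarchy we build a Heegaard diagram in which
one extremal generator is joined to no generator by a nonzero
nonnegative domain. This replaces both the symplectic geometry of the
original proof and the surface decomposition theorem of the later ones.
\end{abstract}

\maketitle

\section{Introduction}

To an oriented link $L$ in a rational homology 3--sphere $Y$,
Ozsv\'ath and Szab\'o \cite{OSlink} associate an $\mathbb F_2$--vector
space $\widehat{HFL}(Y,L)$, graded by relative Spin$^c$ structures.
This invariant determines the Thurston norm \cite{T} of the exterior of
$L$. That was proved for knots in $S^3$ in \cite{OSgenus}, for links in
$S^3$ in \cite{OSnorm}, and in general by Ni \cite{Ni}. The aim of this
paper is a simpler proof of Ni's theorem.

Let $M$ be the exterior of $L$, and let $\mu_1,\dots,\mu_l$ be the
meridians. For $\fr\in\relspin(Y,L)$ and
$h\in H_2(M,\partial M;\mathbb Q)$, put
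\[
\mathfrak H(\fr)=\frac12\Big(c_1(\fr)-\sum_{i=1}^l\PD[\mu_i]\Big),
\qquad
y(h)=\max_{\widehat{HFL}(Y,L,\fr)\ne0}\langle\mathfrak H(\fr),h\rangle .
\]
We say that a properly embedded oriented surface in $M$ has
\emph{coherent boundary} if its boundary curves on each torus are
essential and oriented in parallel. For an integral class $h$, let
$\chi(h)$ be the largest Euler characteristic of a representative with
coherent boundary and no sphere components.

\begin{thm}[Ni]\label{main}
For every oriented link $L$ in a rational homology 3--sphere $Y$ and
every integral class $h\in H_2(M,\partial M;\mathbb Q)$,
\[
2y(h)=-\chi(h)+\sum_{i=1}^l|h\cdot[\mu_i]| .
\]
\end{thm}

\begin{rem}
Some condition on the boundary is needed to define $\chi(h)$, since
otherwise one could keep adding trivial disks. Ours is the one used in
the proof in \cite{Ni}. We do not assume that $M$ is irreducible or that
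$\partial M$ is incompressible. When $\partial M$ is incompressible,
$-\chi(h)$ is the Thurston norm $x(h)$.
\end{rem}

Ni's proof passes through taut foliations, contact structures,
symplectic 4--manifolds and a cabling argument. The shortest route
known to us is that of Juh\'asz \cite[Section 8]{J2}. He shows that
decomposing a sutured manifold along a surface picks out a direct
summand of sutured Floer homology, and he applies this at every stage of
Gabai's hierarchy. The weight of that proof lies in the decomposition
theorem, which identifies the Floer differentials of two different
diagrams. Juh\'asz proves it by extending the Sarkar--Wang algorithm;
for other approaches see \cite[Section 6]{HKM}, \cite{GW} and \cite{Li}.

We show that no decomposition theorem is needed. It is enough to carry
one generator back through the hierarchy. Call a generator $\bx$ of a
Heegaard diagram \emph{isolated} if no nonzero nonnegative domain
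connects $\bx$ to a generator, or a generator to $\bx$.

\begin{thm}\label{isolated}
Every taut balanced sutured manifold has a Heegaard diagram with an
isolated generator.
\end{thm}

This is a statement about 2--chains on a surface, and its inductive step
(Proposition~\ref{step}) takes a few lines. An isolated generator makes
the diagram admissible and survives in homology, simply because
holomorphic disks have nonnegative domains. So we never compare
holomorphic disks, make a diagram nice, or consider the Floer homology
of an intermediate stage of the hierarchy. The deep topological input
is Gabai's theorem that hierarchies exist, which also underlies both
earlier proofs. From Floer theory we quote only the formal properties
listed in Section~\ref{prelim}.

\begin{rem}
Several ingredients are borrowed. The use of hierarchies, the good
surfaces of Section~\ref{hier}, the subsurface $P$ of
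Section~\ref{iso} and the grading by the number of points in $P$ all
come from \cite{J2}. Building a diagram for a sutured manifold from one
for the decomposed manifold is the approach of Honda, Kazez and Mati\'c
\cite[Section 6]{HKM}, who work with partial open books; theirs is the
closest earlier construction. Similar diagrams for Seifert surfaces go
back to \cite{OSknot}. Our finger moves are the usual device for
achieving admissibility \cite[Proposition 3.15]{J1}. Alfieri and Tsang
\cite{AT} show that no holomorphic disk joins two particular generators
to any other in the diagram of a veering branched surface. What is new
here, as far as we know, is Theorem~\ref{isolated} and its use in place
of the decomposition theorem.
\end{rem}

Section~\ref{hier} states the existence result for hierarchies in the
form we need. Section~\ref{iso} proves Theorem~\ref{isolated}. In
Section~\ref{prelim} we recall the basic properties of link Floer
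homology. In Section~\ref{proof} we compute the grading of the isolated
generator and deduce Theorem~\ref{main}.

\section{Sutured hierarchies}\label{hier}

We shrink Gabai's annular sutures to curves, and we have no use for
toral ones. For a surface $S$, let $\chi_-(S)$ be the sum of
$\max(0,-\chi)$ over its components.

\begin{defn}
A \emph{sutured manifold} $(M,\gamma)$ is a compact oriented
3--manifold $M$ without closed components, together with a closed
1--manifold $\gamma$ that splits $\partial M$ into two surfaces $R_-$
and $R_+$ with $\partial R_\pm=\gamma$. We require that $R_\pm$ have no
closed components, and we co-orient $R_-$ inwards and $R_+$ outwards.
The sutured manifold is \emph{balanced} if $\chi(R_-)=\chi(R_+)$. It is
\emph{taut} if $M$ is irreducible and $R_-\sqcup R_+$ is incompressible
and minimizes $\chi_-$ in its class in $H_2(M,Nd(\gamma))$. It is a
\emph{product} if it has the form $(R\times I,\partial R\times\frac12)$.
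\end{defn}

Let $S\subset M$ be a properly embedded oriented surface transverse to
$\gamma$, and write
\[
A=\partial S\cap R_-,\qquad B=\partial S\cap R_+ .
\]
The points of $\partial S\cap\gamma$ are the \emph{corners} of $S$.
Choose a neighborhood $S\times[-1,1]$ in which $\partial_t$ is the
positive normal and $\gamma$ is a union of arcs
$\{\mathrm{corner}\}\times[-1,1]$. The \emph{decomposition} along $S$ is
the sutured manifold $(M',\gamma')$ given by
\begin{gather*}
M'=M\setminus S\times(-1,1),\qquad
\gamma'=(\gamma\cap M')\cup(A\times\{-1\})\cup(B\times\{1\}),\\
R'_-=(R_-\cap M')\cup(S\times\{1\}),\qquad
R'_+=(R_+\cap M')\cup(S\times\{-1\}).
\end{gather*}

\begin{defn}
$S$ is \emph{good} if it has no closed components and every component of
$\partial S$ meets $\gamma$.
\end{defn}

If $S$ is good, then $A$ and $B$ consist of arcs, and $R'_\pm$ again have
no closed components. Moreover $\chi(R'_\pm)=\chi(R_\pm)+\chi(S)$, so
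the balanced condition is preserved.

\begin{thm*}[Gabai {\cite[Theorem 4.2]{G}}; see also
{\cite[Theorem 8.2]{J2}}]
A taut balanced sutured manifold can be turned into a product by
finitely many decompositions. Each decomposing surface is connected, has
nonempty boundary, and meets each component of $R_\pm$ in a family of
parallel, coherently oriented, nonseparating closed curves or arcs.
\end{thm*}

Gabai also allows $\partial S$ to contain cores of his annuli, oriented
like the sutures. We regard such curves as pushed into $R_+$, with their
negative sides facing $\gamma$. This does not affect the decomposition.
The following adjustment is due to Juh\'asz \cite[Lemma 4.5]{J2}.

\begin{prop}\label{good}
A taut balanced sutured manifold can be turned into a product by
finitely many decompositions along good surfaces.
\end{prop}

\begin{proof}
We treat Gabai's surfaces in order. Suppose that some components of
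$\partial S$ lie in the interior of $R_+$. Then one of them, $c$, is
joined to $\gamma$ by an arc in $R_+$ that leaves $c$ on its negative
side and otherwise misses $\partial S$. Indeed, if some curves were
pushed off a suture, take the one nearest to that suture. Otherwise take
the last curve on the negative side of a nonseparating family. Since
$R_+$ has no closed components, a path leads from $c$ to $\gamma$
avoiding the family. If it runs into an arc of $\partial S$, we continue
alongside that arc.

Isotope $S$ by dragging $c$ along the path until it pokes across
$\gamma$. On the positive side of $S$, the suture $c\times\{1\}$ now
cuts across the tip of the finger. On the negative side, the suture
$\gamma$ makes a detour around the tip. Both changes are isotopies of
$\gamma'$, so the decomposition is unchanged. Repeat this until no such
components remain, and then do the same in $R_-$ using positive sides.
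\end{proof}

\section{Isolated generators}\label{iso}

A \emph{diagram} $\mathcal H=(\Sigma,\bal,\bbe)$ for a balanced sutured
manifold $(M,\gamma)$ is a surface $\Sigma\subset M$ with
$\partial\Sigma=\gamma$, dividing $M$ into $U_-\supset R_-$ and
$U_+\supset R_+$, together with two transverse systems of disjoint
curves on $\Sigma$. The $\alpha$--curves bound disjoint disks in $U_-$,
and compressing $\Sigma$ along these gives a surface parallel to $R_-$.
The same holds for the $\beta$--curves, $U_+$ and $R_+$. This is a
balanced diagram in the sense of \cite{J1}.

A \emph{generator} is a set of points of $\bal\cap\bbe$ with exactly one
point on each curve. A \emph{region} is a component of
$\Sigma\setminus(\bal\cup\bbe)$, and a \emph{domain} is an integral
combination of the regions that miss $\partial\Sigma$. A domain $D$
\emph{connects} $\bx$ to $\by$ if the parts $\partial_\alpha D$ and
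$\partial_\beta D$ of its boundary on the two systems satisfy
\[
\partial(\partial_\alpha D)=\by-\bx=-\partial(\partial_\beta D).
\]
The definition of an isolated generator includes the case $\by=\bx$.

\subsection{Gluing a diagram}\label{glue}

Let $(M',\gamma')$ be the decomposition of $(M,\gamma)$ along a good
surface $S$ with $2m$ corners, and put
\[
n=m-\chi(S).
\]
Every component of $S$ meets both $A$ and $B$. Hence $S$, as a cobordism
from the $m$ arcs of $A$ to the $m$ arcs of $B$, is built from $n$
disjoint 1--handles and no other handles. Extend their co-cores to
disjoint arcs $a_1,\dots,a_n$ with ends on $B$. Extend their cores to
disjoint arcs $b_1,\dots,b_n$ with ends on $A$. Then $a_i$ meets $b_i$
in one point $p_i$ and misses the other $b_j$. Cutting $S$ along the
$a_i$ gives disks that each contain exactly one arc of $A$. Cutting $S$
along the $b_i$ gives disks that each contain exactly one arc of $B$. In
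particular, each of these disks contains a corner.

Now let $\mathcal H'=(\Sigma',\bal',\bbe')$ be any diagram for
$(M',\gamma')$. Define
\[
P=(A\times[-1,0])\cup(S\times\{0\})\cup(B\times[0,1]),
\qquad \Sigma=\Sigma'\cup P .
\]
Thus $P$ is glued to $\Sigma'$ along $A\times\{-1\}$ and $B\times\{1\}$,
and $\partial\Sigma=\gamma$. We smooth $\Sigma$ and push its interior
slightly off $\partial M$, without changing notation. Up to this push,
$\Sigma$ divides $M$ into
\[
U_-=U'_-\cup(S\times[0,1]),\qquad U_+=U'_+\cup(S\times[-1,0]).
\]

The parallelism in $U'_-$ identifies $R'_-$, minus finitely many small
disks, with the complement of a neighborhood of $\bal'$ in $\Sigma'$.
We may assume that these disks miss the arcs
$a_i\times\{1\}\subset R'_-$. The arcs then correspond to disjoint arcs
$a_i'\subset\Sigma'\setminus\bal'$ with the same endpoints. Likewise the
arcs $b_i\times\{-1\}\subset R'_+$ correspond to disjoint arcs
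$b_i'\subset\Sigma'\setminus\bbe'$. We obtain closed curves
\[
\alpha_i=(a_i\times\{0\})\cup(\partial a_i\times[0,1])\cup a_i',
\qquad
\beta_i=(b_i\times\{0\})\cup(\partial b_i\times[-1,0])\cup b_i' .
\]
Let $\mathcal H$ consist of $\Sigma$ with the curves
$\bal'\cup\{\alpha_1,\dots,\alpha_n\}$ and
$\bbe'\cup\{\beta_1,\dots,\beta_n\}$.

\begin{lem}\label{diagram}
$\mathcal H$ is a diagram for $(M,\gamma)$. The arcs $a_i'$ can be
chosen so that it has the following properties.
\begin{enumerate}
\item The curves of $\mathcal H'$ miss $P$, and the only intersection
points in $P$ are the points $p_i\in\alpha_i\cap\beta_i$.
\item The $\alpha$--curves enter $P$ only through $B\times\{1\}$. This is
a union of arcs that end on $\partial\Sigma$ and miss the
$\beta$--curves.
\item Every component of $P\setminus\bigcup_i\beta_i$ meets
$\partial\Sigma$.
\item On each of its two sides, every $\alpha_i$ is adjacent to a region
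that meets $\partial\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Compress $\Sigma'$ along $\bal'$ and slide the result across $U'_-$ onto
$R'_-$. This turns $\Sigma$ into $R'_-\cup P$, which is $R_-$ with
$A\times[0,1]$ replaced by the rest of the boundary of the slab
$S\times[0,1]$. The curve $\alpha_i$ becomes the boundary of the disk
$a_i\times[0,1]$. These disks cut the slab into balls, each containing
one component of $A\times[0,1]$. So compressing along them leaves a
surface parallel to $R_-$. The argument for $U_+$ is symmetric.

Properties (1) and (2) hold by construction. Property (3) holds because
each piece of $S\setminus\bigcup b_i$ contains a corner.

For (4), recall that each piece of $S\setminus\bigcup a_i$ contains a
corner. Hence each side of $a_i\times\{1\}$ is joined to
$\gamma\cap M'$ by a path in $R'_-$ that crosses no $a_j\times\{1\}$.
Transfer these paths to $\Sigma'\setminus\bal'$ and make them disjoint.
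They end on $\partial\Sigma$. Push a finger of $a_i'$ along each of its
two paths, past every $\beta$--curve, stopping just short of
$\partial\Sigma$. The regions beyond the two fingertips give (4). This
is an isotopy supported in the interior of $\Sigma'\setminus\bal'$. It
only changes the choice of parallelism in $U'_-$, and it does not affect
(1)--(3).
\end{proof}

Write $\bp=\{p_1,\dots,p_n\}$. For a generator $\bx$ of $\mathcal H$, let
$k(\bx)$ be the number of its points in $P$. By (1) we have
$0\le k(\bx)\le n$. The generators with $k=n$ are exactly those of the
form $\bx'\cup\bp$, where $\bx'$ is a generator of $\mathcal H'$.

\subsection{The induction}

\begin{prop}\label{step}
If $\bx'$ is isolated in $\mathcal H'$, then $\bx=\bx'\cup\bp$ is
isolated in $\mathcal H$.
\end{prop}

\begin{proof}
Let $D\ge0$ connect $\bx$ to $\by$, or $\by$ to $\bx$. We must show that
$D=0$.

Orient $B\times\{1\}$ as part of $\partial P$. By (2), the difference
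$k(\bx)-k(\by)$ is, up to sign, the intersection number of
$\partial_\alpha D$ with $B\times\{1\}$. These arcs miss the
$\beta$--curves, so this number is the total change in the multiplicity
of $D$ along them. It is zero because they end on $\partial\Sigma$.
Hence $k(\by)=n$ and $\by=\by'\cup\bp$.

Since $\bx$ and $\by$ agree on $\alpha_i$ and $\beta_i$, the coefficient
of $\partial D$ is constant along each of these curves. The coefficient
of $\alpha_i$ is the multiplicity of $D$ on its left minus the
multiplicity on its right. By (4), the first multiplicity vanishes
somewhere, and so does the second. As $D\ge0$, the coefficient is both
$\le0$ and $\ge0$. Thus no $\alpha_i$ appears in $\partial D$. By (1) and
(3), $D$ vanishes on $P$. Every $\beta_i$ passes through $P$, so no
$\beta_i$ appears in $\partial D$ either.

Therefore $D$ is a nonnegative domain of $\mathcal H'$ connecting $\bx'$
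and $\by'$, and so $D=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{isolated}]
A product has a diagram with no curves. Its only generator is the empty
set and its only domain is $0$, so this generator is isolated. Now go
backwards through the decompositions of Proposition~\ref{good}, applying
Lemma~\ref{diagram} and Proposition~\ref{step} at each one.
\end{proof}

\section{Preliminaries on link Floer homology}\label{prelim}

From now on $M$ is the exterior of $L\subset Y$, and $\gamma$ consists of
two meridians on each boundary torus. All Floer groups have coefficients
in $\mathbb F_2$.

\subsection{Relative Spin$^c$ structures}

A \emph{boundary field} is a vector field along $\partial M$ that points
inwards on $\mathrm{int}\,R_-$ and outwards on $\mathrm{int}\,R_+$, and
that crosses $\gamma$ from $R_-$ to $R_+$. Boundary fields form a convex
set. An element of $\spinc(M,\gamma)$ is a nowhere vanishing vector
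field $v$ on $M$ extending a boundary field, up to homotopy through such
fields in the complement of a ball. The set $\spinc(M,\gamma)$ is an
affine space over $H^2(M,\partial M)$; see \cite[Section 4]{J1}.

Foliate $\partial M$ by meridians, with $\gamma$ a union of leaves, and
let $\tau$ be a nowhere vanishing vector field tangent to the leaves. A
boundary field is nowhere parallel to $\tau$. So for $\fs=[v]$ we can
define $c(\fs)\in H^2(M,\partial M)$ as the Euler class of the oriented
plane bundle $TM/v$ relative to $\tau$. As usual,
\begin{equation}\label{twice}
c(\fs)-c(\fs')=2(\fs-\fs').
\end{equation}

\subsection{Heegaard diagrams and Floer homology}

A \emph{gradient field} for a diagram is a gradient-like field of a
compatible Morse function. It extends a boundary field and crosses
$\Sigma$ from $U_-$ to $U_+$. Each $\alpha$--disk is the unstable disk of
a zero of index 1, and all other backward orbits in $U_-$ reach $R_-$.
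Each $\beta$--disk is the stable disk of a zero of index 2, and all other
forward orbits in $U_+$ reach $R_+$. The orbits through a generator
$\bx$ join the zeros in pairs. Removing the zeros by any modification
near these orbits gives $\fs(\bx)\in\spinc(M,\gamma)$.

A diagram is \emph{admissible} if every nonzero periodic domain has
coefficients of both signs. We use the following facts from \cite{J1}.
The generators of an admissible diagram span a chain complex, which
splits according to $\fs(\bx)$. The homology $SFH(M,\gamma,\fs)$ of each
summand does not depend on the diagram. If $\by$ appears in
$\partial\bx$, then some nonzero nonnegative domain connects $\bx$ to
$\by$.

\begin{lem}\label{survive}
A diagram with an isolated generator $\bx$ is admissible, and
$SFH(M,\gamma,\fs(\bx))\ne0$.
\end{lem}

\begin{proof}
A periodic domain and its negative both connect $\bx$ to itself. So if
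the domain is nonzero, neither of them is nonnegative. Moreover
$\partial\bx=0$, and $\bx$ appears in no $\partial\by$.
\end{proof}

\subsection{Link Floer homology}

Let $\mathcal S$ be the set of $\fs$ with $SFH(M,\gamma,\fs)\ne0$. When
$\mathcal S$ is nonempty, define its \emph{width} in the direction $h$ by
\[
w(h)=\max_{\fs,\fs'\in\mathcal S}\langle\fs-\fs',h\rangle .
\]

Puncturing a $2l$--pointed diagram $(\Sigma,\bal,\bbe,\mathbf w,\mathbf z)$
of $(Y,L)$ at its base points gives a diagram of $(M,\gamma)$ with the
same chain complex \cite[Proposition 9.2]{J1}. In both theories, the
Spin$^c$ structures of two generators differ by the Poincar\'e dual of
the 1--cycle formed by their orbits; see \cite[Lemma 3.11]{OSlink} and
\cite[Section 4]{J1}. Since
$\mathfrak H(\fr)-\mathfrak H(\fr')=\fr-\fr'$, it follows that
$w(h)=y(h)+y(-h)$.

We also have the conjugation symmetry \cite[Proposition 8.2]{OSlink},
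whose proof applies in any $Y$. The diagram
$(-\Sigma,\bbe,\bal,\mathbf z,\mathbf w)$ describes the same oriented
link and has the same complex. It places a generator in
$J\fr+\sum\PD[\mu_i]$ instead of $\fr$, where $J$ is conjugation, and
this changes the sign of $\mathfrak H$. Hence $y(h)=y(-h)$, and
\begin{equation}\label{width}
2y(h)=w(h).
\end{equation}

\subsection{Connected sums}

By the prime decomposition, $M=Y_0\#M_1\#\cdots\#M_r$, where $Y_0$ is a
rational homology sphere and each $M_j$ is the irreducible exterior of a
link in a rational homology sphere. Write $h=\sum h_j$ with
$h_j\in H_2(M_j,\partial M_j;\mathbb Q)$. The connected sum formula
\cite[Proposition 9.15]{J1} reads
\[
SFH(M,\gamma)\cong\widehat{HF}(Y_0)\otimes
(\mathbb F_2^2)^{\otimes(r-1)}\otimes\bigotimes_{j=1}^rSFH(M_j,\gamma_j).
\]
It comes from joining diagrams of the summands by tubes with feet in
regions of multiplicity zero. Each of the $r-1$ tubes between the link
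diagrams carries one extra pair of isotopic curves. The 1--cycle
measuring the difference of two generators is the sum of the 1--cycles
in the pieces. Here $Y_0$ contributes only torsion and the tubes
contribute nothing. Also $\widehat{HF}(Y_0)\ne0$, because its Euler
characteristic is $\pm|H_1(Y_0)|$ \cite[Proposition 5.1]{OSprop}. So if
every $SFH(M_j,\gamma_j)$ is nonzero, then
\begin{equation}\label{additive}
w(h)=\sum_{j=1}^r w(h_j).
\end{equation}

\section{Proof of the main theorem}\label{proof}

We first locate the generators of the diagram of
Subsection~\ref{glue}. Let $F\subset M$ be a good surface whose boundary
is transverse to $\tau$. Choose the neighborhood $F\times[-1,1]$ so that
$\partial_t$ is parallel to $\tau$ along $\partial F\times[-1,1]$. Apply
the construction to $S=F$ and any diagram $\mathcal H'$ of the
decomposed manifold.

\begin{lem}\label{chern}
Every generator $\bx$ of $\mathcal H$ satisfies
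$\langle c(\fs(\bx)),[F]\rangle=n-2k(\bx)$.
\end{lem}

\begin{proof}
Let $\eta$ be a gradient-like field for the handle decomposition of $F$.
It enters along $A$ and exits along $B$. Its zeros are saddles at the
$p_i$, with unstable arcs $a_i$ and stable arcs $b_i$. On $F\times[-1,1]$
put
\[
\xi=\eta+(t^2-\tfrac14)\,\partial_t .
\]
This field crosses $P$ from $U_-$ to $U_+$. In the slab $F\times[0,1]$,
backward orbits in $a_i\times[0,1]$ converge to the index 1 zero
$(p_i,\frac12)$, and all other backward orbits reach
$A\times[0,1]\subset R_-$. The symmetric statement holds for forward
orbits in $F\times[-1,0]$ and the index 2 zeros $(p_i,-\frac12)$.
Finally, $\xi$ enters $M'$ through $F\times\{1\}\subset R'_-$ and leaves
it through $F\times\{-1\}\subset R'_+$. So we can extend $\xi$ over $M'$
by a gradient field for $\mathcal H'$ whose flow induces the
parallelisms used to define $a_i'$ and $b_i'$. The result is a gradient
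field for $\mathcal H$.

An orbit through $F\times\{0\}$ stays in $F\times(-\frac12,\frac12)$. It
joins two zeros only if it is one of the arcs
$\{p_i\}\times(-\frac12,\frac12)$. When $p_i\in\bx$, we remove these two
zeros by increasing the coefficient of $\partial_t$ near this arc until
it is positive along $\{p_i\}\times[-1,1]$. The remaining modifications
take place away from $F=F\times\{0\}$. Thus $\fs(\bx)$ is represented by
a field $v$ with
\[
v|_F=\eta+\lambda\,\partial_t ,
\]
where $\lambda(p_i)>0$ if $p_i\in\bx$ and $\lambda(p_i)<0$ otherwise.

The section $\partial_t$ of $(TM/v)|_F$ is a multiple of $\tau$ along
$\partial F$, and its sign there does not affect the relative Euler
number. It vanishes exactly at the $p_i$. Near $p_i$, the projection
$TF\to TM/v$ is an isomorphism, which preserves orientation if and only
if $\lambda>0$. Under it our section corresponds to $-\eta/\lambda$,
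which has index $-1$. So $p_i$ contributes $-1$ if $p_i\in\bx$ and $+1$
otherwise. The total is $-k(\bx)+(n-k(\bx))$.
\end{proof}

Next we choose the surface. Suppose that $M$ is irreducible. If $M$ is a
solid torus with meridian disk $\Delta$, put $d(q[\Delta])=|q|$.
Otherwise $\partial M$ is incompressible, and we put $d=0$.

\begin{lem}\label{surface}
If $M$ is irreducible, then every integral class $h$ is represented by
an incompressible surface $F$ with coherent boundary and no closed
components, such that $\chi_-(F)=x(h)$ and $-\chi(F)=x(h)-d(h)$.
\end{lem}

\begin{proof}
In a solid torus, take $d(h)$ parallel disks. Otherwise start with a
surface realizing $x(h)$. Cap off its inessential boundary curves, join
adjacent oppositely oriented boundary curves by annuli, and compress as
often as possible. None of these steps increases $\chi_-$. The meridians
form a basis of $H_1(M;\mathbb Q)$, so closed components are zero in
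$H_2(M,\partial M)$ and can be discarded. No component is a disk, since
$\partial M$ is incompressible.
\end{proof}

\begin{prop}\label{irred}
If $M$ is irreducible, then $SFH(M,\gamma)\ne0$, and for every
$h\in H_2(M,\partial M;\mathbb Q)$,
\[
w(h)=x(h)-d(h)+\sum_{i=1}^l|h\cdot[\mu_i]| .
\]
\end{prop}

\begin{proof}
Suppose first that $h$ is integral and that $h\cdot[\mu_i]\ne0$ for all
$i$. Take $F$ from Lemma~\ref{surface} and isotope $\partial F$ to be
transverse to $\tau$. Then $F$ is good, and it has
$2\sum|h\cdot[\mu_i]|$ corners. Hence
\[
n=-\chi(F)+\sum_{i=1}^l|h\cdot[\mu_i]|
\]
is the right-hand side of the formula.

The decomposition $(M',\gamma')$ along $F$ is taut. To see this, note
that $\partial M\cap M'$ consists of annuli, each running from
$F\times\{1\}$ to $F\times\{-1\}$. In each annulus $\gamma'$ is a single
zigzag curve isotopic to the core. So $R'_\pm$ are copies of $F$, and
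they are incompressible. A surface homologous to $R'_-\sqcup R'_+$ in
$(M',Nd(\gamma'))$ represents $2h$ in $M$, so its $\chi_-$ is at least
$x(2h)=2\chi_-(F)$. Finally, $M'$ is irreducible, because a sphere in
$M'$ bounds a ball in $M$, and this ball contains no component of $F$.

By Theorem~\ref{isolated}, $(M',\gamma')$ has a diagram $\mathcal H'$
with an isolated generator $\bx'$. By Proposition~\ref{step}, the
generator $\bx'\cup\bp$ is isolated in $\mathcal H$. By
Lemma~\ref{survive}, $\mathcal H$ is admissible and
$\fs(\bx'\cup\bp)\in\mathcal S$. Every generator has $k\le n$, and this
one has $k=n$. So Lemma~\ref{chern} gives
\[
\min_{\fs\in\mathcal S}\langle c(\fs),h\rangle=-n .
\]
The same argument for $-F$ gives
$\max_{\fs\in\mathcal S}\langle c(\fs),h\rangle=n$. By \eqref{twice},
$w(h)=n$.

Both sides of the formula are continuous and positively homogeneous in
$h$. The rays through the classes just considered are dense, since the
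meridians form a basis of $H_1(M;\mathbb Q)$. So the formula holds for
all $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $M=Y_0\#M_1\#\cdots\#M_r$ and $h=\sum h_j$ as in
Section~\ref{prelim}. By \eqref{width}, \eqref{additive} and
Proposition~\ref{irred},
\[
2y(h)=\sum_{j=1}^r\big(x(h_j)-d(h_j)\big)+\sum_{i=1}^l|h\cdot[\mu_i]| .
\]
It remains to check that the first sum equals $-\chi(h)$. The union of
the surfaces given by Lemma~\ref{surface} shows that $-\chi(h)$ is at
most this sum.

Conversely, let $F$ represent $h$, with coherent boundary and no sphere
components. Surgering $F$ off the summing spheres does not increase
$\chi_-$, so $\chi_-(F)\ge\sum x(h_j)$. A disk component of $F$ has its
boundary on a compressible torus, that is, on $\partial M_j$ for some
solid torus $M_j$. By coherence, $\partial F$ has exactly $d(h_j)$ curves
on that torus. So $F$ has at most $\sum d(h_j)$ disk components, and
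$-\chi(F)\ge\sum\big(x(h_j)-d(h_j)\big)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} A. Alfieri and C. C. Tsang, \emph{Heegaard Floer theory and
pseudo-Anosov flows I: Generators and categorification of the zeta
function}, arXiv:2504.15420.

\bibitem{G} D. Gabai, \emph{Foliations and the topology of
3--manifolds}, J. Differential Geom. 18 (1983), 445--503.

\bibitem{GW} J. E. Grigsby and S. Wehrli, \emph{On the colored Jones
polynomial, sutured Floer homology, and knot Floer homology}, Adv. Math.
223 (2010), 2114--2165.

\bibitem{HKM} K. Honda, W. H. Kazez and G. Mati\'c, \emph{The contact
invariant in sutured Floer homology}, Invent. Math. 176 (2009),
637--676.

\bibitem{J1} A. Juh\'asz, \emph{Holomorphic discs and sutured
manifolds}, Algebr. Geom. Topol. 6 (2006), 1429--1457.

\bibitem{J2} A. Juh\'asz, \emph{Floer homology and surface
decompositions}, Geom. Topol. 12 (2008), 299--350.

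\bibitem{Li} R. Lipshitz, \emph{Heegaard Floer homologies: lecture
notes}, arXiv:1411.4540.

\bibitem{Ni} Y. Ni, \emph{Link Floer homology detects the Thurston
norm}, Geom. Topol. 13 (2009), 2991--3019.

\bibitem{OSprop} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks
and three-manifold invariants: properties and applications}, Ann. of
Math. 159 (2004), 1159--1245.

\bibitem{OSknot} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks
and knot invariants}, Adv. Math. 186 (2004), 58--116.

\bibitem{OSgenus} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks
and genus bounds}, Geom. Topol. 8 (2004), 311--334.

\bibitem{OSlink} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks,
link invariants and the multi-variable Alexander polynomial}, Algebr.
Geom. Topol. 8 (2008), 615--692.

\bibitem{OSnorm} P. Ozsv\'ath and Z. Szab\'o, \emph{Link Floer homology
and the Thurston norm}, J. Amer. Math. Soc. 21 (2008), 671--709.

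\bibitem{T} W. P. Thurston, \emph{A norm for the homology of
3--manifolds}, Mem. Amer. Math. Soc. 59 (1986), no. 339, 99--130.

\end{thebibliography}

\end{document}
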